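# Extremes of the heavy-tailed Karlin model by counting distinct labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durieu and Wang proved that the extreme values of the heavy-tailed Karlin model, together with the sets of times at which they occur, converge to a Poisson process. We give a short proof under the same hypotheses. The only asymptotic fact it needs about the urn scheme is the weak law for the number of occupied boxes, which we also prove. It uses no Poissonization, coupling, order statistics or truncation.

## 1. The theorem

Let $Y=(Y_i)_{i\ge1}$ be i.i.d. *labels* with $\mathbb P(Y_1=\ell)=p_\ell$, where $p_1\ge p_2\ge\dots>0$. Let $(\varepsilon_\ell)_{\ell\ge1}$ be i.i.d. real *marks*, independent of $Y$. The model is $X_i=\varepsilon_{Y_i}$. Assume that

$$
V(x):=\#\{\ell:1/p_\ell\le x\}=x^\beta L(x),\qquad \mathbb P(\varepsilon_1>y)\sim c_\alpha y^{-\alpha}\quad(y\to\infty),
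$$

where $0<\beta<1$, $L$ is slowly varying, and $\alpha,c_\alpha>0$. Put $a_n=\Gamma(1-\beta)V(n)$ and $b_n=(c_\alpha a_n)^{1/\alpha}$, with $n$ large enough that $a_n>0$. Then

$$
a_n\to\infty,\qquad a_n\,\mathbb P(\varepsilon_1>b_nx)\to x^{-\alpha}\quad(x>0).\tag{1}
$$

Write

$$
O_n=\{Y_1,\dots,Y_n\},\qquad K_n=\#O_n,\qquad S_{n,\ell}=\{i/n:1\le i\le n,\ Y_i=\ell\}.
$$

We call $S_{n,\ell}$ the *visit set* of $\ell$. Let $\mathcal F$ be the space of closed subsets of $[0,1]$ with the Fell topology. The objects of study are

$$
\xi_n=\sum_{\ell\in O_n}\delta_{(\varepsilon_\ell/b_n,\;S_{n,\ell})},\qquad M_n(A)=0\vee\max_{i/n\in A}X_i .
$$

As in [DW18], point processes live on positive values and sup-measures are nonnegative, so nonpositive marks are ignored.

To describe the limit, let $Q\ge1$ have generating function $\mathbb E s^Q=1-(1-s)^\beta$. This is the Sibuya law; the Taylor coefficients are nonnegative and sum to one. Let $\mathcal R=\{U_1,\dots,U_Q\}$, where the $U_i$ are i.i.d. uniform on $[0,1]$ and independent of $Q$. For a Borel set $A\subset[0,1]$ of Lebesgue measure $|A|$,

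$$
\mathbb P(\mathcal R\cap A\ne\emptyset)=1-\mathbb E(1-|A|)^Q=|A|^\beta.\tag{2}
$$

For compact $A$, this is the formula that defines the law of $\mathcal R^{(\beta)}$ in [DW18]. The representation through $Q$ is also due to that paper.

Let $(\mathcal R_k)$ be i.i.d. copies of $\mathcal R$, independent of the arrival times $(\Gamma_k)$ of a unit-rate Poisson process. Set

$$
\xi=\sum_{k\ge1}\delta_{(\Gamma_k^{-1/\alpha},\,\mathcal R_k)},\qquad \mathcal M_{\alpha,\beta}(A)=\sup_{k\ge1}\Gamma_k^{-1/\alpha}\mathbf 1\{\mathcal R_k\cap A\neq\emptyset\}.
$$

Thus $\xi$ is a Poisson process with intensity $\alpha x^{-\alpha-1}dx\otimes\mathrm{Law}(\mathcal R)$.

**Theorem** ([DW18, Theorems 4.1 and 4.2]). *As $n\to\infty$:*

**(a)** *$\xi_n\Rightarrow\xi$ in the vague topology on $(0,\infty]\times\mathcal F$, and hence also on $(0,\infty)\times\mathcal F$.*

**(b)** *$M_n/b_n\Rightarrow\mathcal M_{\alpha,\beta}$ in the sup-vague topology on sup-measures on $[0,1]$.*

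Part (a) is the main theorem, and (b) is its corollary.

## 2. Previous proofs and what is new

The proof of (a) in [DW18] ranks the marks, breaks ties at random and applies a limit theorem for order statistics. To find the joint law of the top $m$ visit sets, it Poissonizes the urn and evaluates an $m$-fold sum over labels. This requires inverse moments of the occupancy count, which come from Bernstein's inequality. A coupling in the Hausdorff metric then removes the Poissonization, and a last step removes the truncation at $m$.

The same paper gives a shorter proof of (b) alone. It conditions on the labels and sorts them by the intervals they visit. The law of large numbers for these counts is imported from [DSW20], where it is again proved by Poissonization.

The later paper [DW22] treats a version with multiplicative noise. As I recall it, that paper also passes through a Poissonized model. These are the proofs I know; I could not carry out a literature search.

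**What is new** is a proof of (a) from the following observation.

> The number of visit sets that meet $A$ is the number of distinct labels drawn at times in $nA$. It therefore has exactly the law of $K_r$, where $r$ is the number of those times.

After normalization these counts have *constant* limits, so their joint law is never needed. They determine the limiting empirical distribution of the visit sets, and one conditional Laplace transform then gives (a). The dependence between visit sets, which [DW18] identifies as the main difficulty, enters only through a one-line variance bound. The same observation proves the counting law imported in the second proof of (b).

The other ingredients are known. The weak law for $K_n$ is in Karlin [K67]; see also [GHP07]. Conditioning on the labels and sorting them by the intervals visited comes from the second proof in [DW18]. Reducing extremes to a count of distinct sites also appears for random walks in random scenery [FS09]. The Laplace computation is the classical one for independent rare events.

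**Textbook facts used.** Besides elementary weak convergence, we use three facts, none of which concerns urn schemes.

1. The space $\mathcal F$ is compact and is metrized by the Hausdorff distance, with $\emptyset$ isolated. The set $\mathcal F_A=\{F:F\cap A\ne\emptyset\}$ is open for open $A$ and closed for closed $A$ [M05, Appendices B and C]. Hence it is Borel whenever $A$ is a finite union of intervals.

2. On a locally compact second countable Hausdorff space, point processes satisfy $\eta_n\Rightarrow\eta$ if $\mathbb Ee^{-\eta_n(f)}\to\mathbb Ee^{-\eta(f)}$ for every continuous, compactly supported $f\ge0$. If $\eta$ is Poisson with intensity $\lambda$, then $\mathbb Ee^{-\eta(f)}=\exp(-\int(1-e^{-f})\,d\lambda)$ [R87, Propositions 3.19 and 3.6].

3. Potter's bound: for $\gamma>\beta$ and all sufficiently large $x$, we have $V(sx)\le2s^\gamma V(x)$ for every $s\ge1$ [BGT87, Theorem 1.5.6].

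## 3. Proof

For $A\subset[0,1]$, let $D_n(A)=\#\{\ell:S_{n,\ell}\cap A\ne\emptyset\}$. In particular, $D_n([0,1])=K_n$.

**Lemma 1.** *If $A$ is a finite union of intervals, then $D_n(A)/a_n\to|A|^\beta$ in probability.*

*Proof.* We begin with the classical case $A=[0,1]$. Since $1-(1-p)^n=\int_0^{np}(1-t/n)^{n-1}dt$, summing over labels gives

$$
\frac{\mathbb EK_n}{V(n)}=\int_0^n\Big(1-\frac tn\Big)^{n-1}\frac{V(n/t)}{V(n)}\,dt\longrightarrow\int_0^\infty e^{-t}t^{-\beta}dt=\Gamma(1-\beta).
$$

Dominated convergence applies because, for fixed $\gamma\in(\beta,1)$ and large $n$, the integrand is at most $2e^{-t/2}\max(1,t^{-\gamma})$. Here we use Potter's bound for $t<1$ and monotonicity of $V$ for $t\ge1$.

For $k\ne\ell$, the indicators of $\{k\in O_n\}$ and $\{\ell\in O_n\}$ have covariance

$$
(1-p_k-p_\ell)^n-(1-p_k)^n(1-p_\ell)^n\le0.
$$

Thus $\operatorname{Var}K_n\le\mathbb EK_n\sim a_n$, and Chebyshev's inequality gives $K_n/a_n\to1$ in probability.

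For general $A$, let $r_n=\#\{1\le i\le n:i/n\in A\}=n|A|+O(1)$. Then $D_n(A)$ is the number of distinct values among $r_n$ i.i.d. labels, so

$$
D_n(A)\overset d=K_{r_n}.
$$

If $|A|=0$, then $r_n$ is bounded and the claim follows. Otherwise $K_{r_n}/a_{r_n}\to1$ in probability, and $a_{r_n}/a_n\to|A|^\beta$ because $V$ is monotone and regularly varying. ∎

**Lemma 2.** *For every continuous $h:\mathcal F\to\mathbb R$,*

$$
\mu_n(h):=\frac1{a_n}\sum_{\ell\in O_n}h(S_{n,\ell})\longrightarrow\mathbb Eh(\mathcal R)\quad\text{in probability}.\tag{3}
$$

*Proof.* Call a bounded Borel function $h$ *good* if it satisfies (3). Good functions form a vector space. This space is closed under uniform limits, because the total mass $K_n/a_n$ of $\mu_n$ tends to $1$ in probability.

For a finite, possibly empty, union of intervals $A$, put $u_A(F)=\mathbf 1\{F\cap A=\emptyset\}$. By Lemma 1 and (2),

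$$
\mu_n(u_A)=\frac{K_n-D_n(A)}{a_n}\longrightarrow1-|A|^\beta=\mathbb Eu_A(\mathcal R)
$$

in probability, so $u_A$ is good.

Partition $[0,1]$ into intervals $I_1,\dots,I_m$ of length $1/m$, and call $\{j:F\cap I_j\ne\emptyset\}$ the *pattern* of $F$. The indicator that the pattern equals $J$ is

$$
\prod_{j\in J}(1-u_{I_j})\prod_{j\notin J}u_{I_j}.
$$

Since $u_Au_B=u_{A\cup B}$, this expands into a linear combination of good functions. Hence every function of the pattern is good.

Two sets with the same pattern are within Hausdorff distance $1/m$. A continuous $h$ on the compact space $\mathcal F$ is uniformly continuous, so it is a uniform limit of functions of the pattern as $m\to\infty$. Hence $h$ is good. ∎

**Proof of (a).** Let $f\ge0$ be bounded and continuous on $(0,\infty)\times\mathcal F$, and suppose that for some $\kappa>0$ we have $f(x,F)=0$ whenever $x\le\kappa$. This covers all the test functions required by Fact 2. Extend $f$ by zero to $x\le0$, and put

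$$
g_n(F)=a_n\,\mathbb E\big[1-e^{-f(\varepsilon_1/b_n,F)}\big],\qquad g(F)=\int_\kappa^\infty\big(1-e^{-f(x,F)}\big)\,\alpha x^{-\alpha-1}dx.
$$

The function $g$ is continuous by dominated convergence.

By (1), the finite measures $\rho_n=a_n\mathbb P(\varepsilon_1/b_n\in\cdot\,)$ on $(\kappa,\infty)$ converge weakly to $\rho(dx)=\alpha x^{-\alpha-1}dx$. Whenever $F_n\to F$, it follows that $\rho_n\otimes\delta_{F_n}\to\rho\otimes\delta_F$ weakly, and so $g_n(F_n)\to g(F)$. As $\mathcal F$ is compact, this means that $g_n\to g$ uniformly. Since $a_n\to\infty$, we also have

$$
h_n:=-a_n\log(1-g_n/a_n)\longrightarrow g\quad\text{uniformly on }\mathcal F.
$$

Given $Y$, the visit sets are fixed and the marks are still i.i.d. Therefore

$$
\mathbb E\big[e^{-\xi_n(f)}\mid Y\big]=\prod_{\ell\in O_n}\Big(1-\frac{g_n(S_{n,\ell})}{a_n}\Big)=e^{-\mu_n(h_n)}.
$$

Now $|\mu_n(h_n)-\mu_n(g)|\le\|h_n-g\|_\infty K_n/a_n$, so Lemmas 1 and 2 give $\mu_n(h_n)\to\mathbb Eg(\mathcal R)$ in probability. By bounded convergence,

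$$
\mathbb Ee^{-\xi_n(f)}\longrightarrow e^{-\mathbb Eg(\mathcal R)}=\mathbb Ee^{-\xi(f)}.
$$

Fact 2 completes the proof. ∎

**Proof of (b).** For a Radon point measure $\eta$ on $(0,\infty]\times\mathcal F$, define the sup-measure

$$
T\eta(A)=\sup\{x:(x,F)\text{ is an atom of }\eta,\ F\cap A\ne\emptyset\},\qquad\sup\emptyset=0.
$$

Only finitely many atoms lie above any positive level, and their sets are closed. Hence $T\eta(A)=\inf\{T\eta(G):G\supset A\text{ open}\}$, so the formula agrees with the canonical extension from open sets.

We have $T\xi_n=M_n/b_n$ and $T\xi=\mathcal M_{\alpha,\beta}$. By (a) and the continuous mapping theorem, it suffices to show that $T$ is continuous. Let $\eta_n\to\eta$ vaguely.

- If $G$ is open and $0<z<T\eta(G)$, then $\eta$ has an atom in the open set $(z,\infty]\times\mathcal F_G$. So does $\eta_n$ for all large $n$. Thus $\liminf T\eta_n(G)\ge T\eta(G)$.
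- If $C$ is compact and $T\eta(C)<z<\infty$, then $\eta$ gives mass zero to the compact set $[z,\infty]\times\mathcal F_C$. Being integer-valued, so does $\eta_n$ for all large $n$. Thus $\limsup T\eta_n(C)\le T\eta(C)$.

These two inequalities are the definition of sup-vague convergence. ∎

**Remark.** Independence of the labels was used only in Lemma 1. The argument therefore proves (a) and (b) for any label sequence independent of the i.i.d. marks, any normalizations satisfying (1), and any nonempty random closed set $\mathcal R$, provided that

$$
D_n(A)/a_n\to\mathbb P(\mathcal R\cap A\neq\emptyset)\quad\text{in probability}
$$

for all finite unions of intervals $A$. In particular, it covers marks with general regularly varying tails, with $b_n$ chosen to satisfy (1).

## References

Bibliographic details not given in the source paper are from memory.

- **[BGT87]** N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
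- **[DSW20]** O. Durieu, G. Samorodnitsky and Y. Wang, From infinite urn schemes to self-similar stable processes, *Stochastic Process. Appl.* 130 (2020); arXiv:1710.08058.
- **[DW18]** O. Durieu and Y. Wang, A family of random sup-measures with long-range dependence, *Electron. J. Probab.* 23 (2018).
- **[DW22]** O. Durieu and Y. Wang, Phase transition for extremes of a stochastic model with long-range dependence and multiplicative noise, *Stochastic Process. Appl.* 143 (2022).
- **[FS09]** B. Franke and T. Saigo, The extremes of random walks in random sceneries, *Adv. Appl. Probab.* 41 (2009).
- **[GHP07]** A. Gnedin, B. Hansen and J. Pitman, Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws, *Probab. Surv.* 4 (2007), 146–171.
- **[K67]** S. Karlin, Central limit theorems for certain infinite urn schemes, *J. Math. Mech.* 17 (1967), 373–401.
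- **[M05]** I. Molchanov, *Theory of Random Sets*, Springer, 2005.
- **[R87]** S. I. Resnick, *Extreme Values, Regular Variation, and Point Processes*, Springer, 1987.
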